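\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\trans}{^{\intercal}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mesh}{\bar\delta}
\newcommand{\He}{H_{\mathrm e}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diverg}{div}

\title{Maximum \emph{a Posteriori} State Path Estimation:\\ Joint Limits of the Discretization Step and the Tube Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

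\begin{document}
\maketitle

\begin{abstract}
The maximum \emph{a posteriori} (MAP) state path of a stochastic differential equation is defined through tubes of vanishing radius $\epsilon$, but it is usually computed from a discretization with vanishing step $\delta$.
Dutra, Teixeira and Aguirre showed that, when the radius is sent to zero first, the Euler and trapezoidal schemes have different hypographical limits.
In this paper, we find the limit when $\epsilon$ and $\delta$ vanish together in an arbitrary way, for additive noise and any drift which is continuously differentiable in the state.
The trapezoidal scheme, the order 1.5 It\^o--Taylor scheme and the exact transition density always lead to MAP estimation.
The Euler scheme leads to a continuum of problems, indexed by the limit of $\epsilon/\sqrt\delta$, which joins minimum energy estimation to MAP estimation.
For Lipschitz drifts the estimates themselves approach the solutions of the limit problem.
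For general drifts this holds for strict local maxima, and a counterexample shows that it fails for global ones.
We also prove that the posterior modes are exactly the maxima of the Onsager--Machlup merit, and that they exist and are strong modes for Lipschitz drifts and for a class of dissipative drifts.
\end{abstract}

\section{Introduction}

Many estimation problems involve a state which evolves according to a stochastic differential equation (SDE) and is measured at finitely many instants.
The maximum \emph{a posteriori} (MAP) state path of such a continuous-discrete model is the centre of the thin tube with the largest posterior probability.
As the radius $\epsilon$ vanishes, the probabilities of tubes are governed by the Onsager--Machlup functional \citep{fujita,zeitouni,shepp,capitaine,lyons}.
This functional is the energy of the noise corrected by a term in the divergence of the drift.

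In practice the SDE is replaced by a scheme with step $\delta$, and the joint density of the discretized states is maximized.
\citet{dutra} studied these problems for bounded drifts with two bounded derivatives.
They proved hypo-convergence, in the Cameron--Martin norm, to MAP estimation under the trapezoidal scheme and to minimum energy estimation under the Euler scheme.
\citet{thesis} extended this to noise-free states and unknown parameters; see also \citet{joint}.
Hypo-convergence identifies the cluster points of the estimates, but it does not show that there are any.
\citet{dutra} also conjectured that the order 1.5 It\^o--Taylor scheme leads to MAP estimation, and they assumed without proof that tubes centred outside the Cameron--Martin space are negligible.

\citet{brocker} explained the dependence on the scheme as an exchange of the limits in $\epsilon$ and $\delta$, and formally computed the functionals of the $\theta$-schemes.
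In simulations of the Euler scheme he observed a crossover between the two functionals, which he located heuristically at $\epsilon$ of order $\sqrt\delta$.
The absence of the divergence term for the Euler scheme with a fixed step has recently been shown for fractional noise as well \citep{liu}.
For finite difference discretizations of the energy alone, convergence of minima and minimizers is known \citep{hong,jin}.
The centres of the most probable small balls are understood for posteriors which have a continuous density with respect to a Gaussian measure \citep{dashti,kretschmann,lambley}.
That theory does not cover general drifts, because their Girsanov density contains a stochastic integral which is not a continuous function of the path.

Two questions remain.
What is the limit when the radius and the step vanish together?
Do the estimates converge, or only the problems?

In this paper, we answer both.
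Our main tool is a stability estimate for Anderson's inequality, which controls tubes around arbitrarily rough centres with constants that do not depend on the partition.
The contributions are
\emph{i)} finding the hypographical limit, in the supremum norm, for arbitrary partitions and radii, a general class of schemes and $C^1$ drifts of any growth;
\emph{ii)} deducing from it the It\^o--Taylor conjecture and the exact profile of the crossover;
\emph{iii)} proving convergence of the estimates, locally for all these drifts and globally for Lipschitz ones, and disproving global convergence in general; and
\emph{iv)} removing the assumption on tubes outside the Cameron--Martin space and proving the existence of strong modes.
The main theorem of \citet{dutra} is the case of zero radius for two of the schemes.

Sec.~\ref{sec:motivation} illustrates the results and Sec.~\ref{sec:bayes} defines the estimation problems.
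The schemes are presented in Sec.~\ref{sec:schemes} and the estimates for tubes in Sec.~\ref{sec:tubes}.
The main theorem is proved in Sec.~\ref{sec:limit} and applied to the undiscretized problem in Sec.~\ref{sec:continuous}.
Sec.~\ref{sec:examples} contains two counterexamples and Sec.~\ref{sec:conclusions} the conclusions.

\section{Motivating example}
\label{sec:motivation}

Consider the scalar example of \citet[Sec.~2]{dutra},
\[
\dd X_t=\tanh(X_t)\,\dd t+\dd W_t,\qquad X_0\sim\mathcal N(0,\,0.16),\qquad Y\,|\,X_5\sim\mathcal N(X_5,\,0.16),
\]
with measured value $1.5$.
Discretize it with a uniform step $\delta$, and choose the estimate which maximizes the posterior probability that every discretized state is within $\epsilon$ of it.
Let $\epsilon,\delta\to0$ with $\epsilon/\sqrt\delta\to r\in[0,\infty]$.

By Thm.~\ref{th:main} below, the Euler estimates are relatively compact.
Their cluster points maximize a merit whose Euler--Lagrange equation is
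\[
\ddot\phi=\big(1-q(r)\big)\frac{\tanh\phi}{\cosh^2\phi},
\]
where $q$ is an increasing bijection from $[0,\infty]$ to $[0,1]$, given in Lem.~\ref{th:gamma}.
Only the zero curve solves two of these equations, and it violates the natural boundary condition at $t=5$.
\emph{Each value of $r$ therefore gives a different limit.}
The value $r=0$ gives the minimum energy path, and $r=\infty$ gives the MAP path, which is a straight line.
The trapezoidal estimates approach the MAP path for every $r$.

\section{Bayesian decision and tube estimates}
\label{sec:bayes}

Let the $\R^n$-valued state satisfy, over $\cT:=[0,T]$,
\begin{equation}\label{eq:sde}
\dd X_t=f(t,X_t)\,\dd t+G\,\dd W_t .
\end{equation}
We write $|\cdot|$ for the Euclidean norm, $\nabla f$ for the Jacobian matrix in $x$, and $\cC$ for the continuous paths $\cT\to\R^n$ with the topology of uniform convergence.
The following holds throughout.

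\begin{assum}[state process and measurements]\label{th:assum}\hfill
\begin{enumerate}[a.]
\item The drift $f$ and its Jacobian $\nabla f$ are continuous on $\cT\times\R^n$, and $G$ is invertible.
\item The initial state is independent of $W$ and has a bounded continuous density $\nu$.
\item The likelihood of the measured values is a bounded continuous function $\psi\colon\cC\to[0,\infty)$, and $\nu(\phi(0))\psi(\phi)>0$ for some $\phi\in\cC$.
\end{enumerate}
\end{assum}

Sampled measurements correspond to $\psi(\phi)=\prod_t\psi_t(y_t|\phi(t))$.
The growth of $f$ is not restricted; a path which explodes before $T$ belongs to no tube.

If $G=U\Sigma V\trans$ is a singular value decomposition, the change of state $x\mapsto\Sigma^{-1}U\trans x$ turns the noise into a standard Wiener process and the Euclidean unit ball into $K:=\{x:|\Sigma x|\le1\}$.
We therefore take $G=\I$ and measure tubes with the norm
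\[
\norm{\phi}_K:=\min\{\epsilon\ge0:\phi(t)\in\epsilon K\text{ for all }t\in\cT\}.
\]
We only use that $K$ is a convex body which is invariant under a change of sign of any coordinate.

The Cameron--Martin space $\cH$ consists of the absolutely continuous paths for which $\norm{\phi}_\cH^2:=|\phi(0)|^2+\int_0^T|\dot\phi|^2\dd t$ is finite.
On $\cH$ the energy merit and the MAP merit are
\[
\He(\phi):=-\frac12\int_0^T|\dot\phi-f|^2\,\dd t+\ln\nu(\phi(0))+\ln\psi(\phi),\qquad
H(\phi):=\He(\phi)-\frac12\int_0^T\diverg f\,\dd t .
\]
In such integrals, functions of $(t,x)$ are evaluated at $(t,\phi(t))$.
Both merits are set to $-\infty$ on $\cC\setminus\cH$.

The Bayesian estimates for the 0--1 loss of radius $\epsilon$ maximize the posterior probability $P_\epsilon(\phi)$ that $\norm{X-\phi}_K\le\epsilon$.
There are two standard ways to let the radius vanish.

\begin{defn}[\citealp{dutra,dashti}]
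A path $\hat\phi\in\cC$ is a \emph{mode} if $\limsup_{\epsilon\downarrow0}P_\epsilon(\phi)/P_\epsilon(\hat\phi)\le1$ for all $\phi\in\cC$.
It is a \emph{strong mode} if $\sup_{\phi\in\cC}P_\epsilon(\phi)/P_\epsilon(\hat\phi)\to1$ as $\epsilon\downarrow0$.
\end{defn}

We will need the classical lower bound for Brownian tubes.
Let $\Xi$ be a standard normal vector independent of $W$, and let $\mu$ be the first Dirichlet eigenvalue of $-\frac12\sum_j\partial_j^2$ in the interior of $K$.
Bounding the density of $\Xi$ from below on $\epsilon K$ and keeping the first term of the eigenfunction expansion gives
\begin{equation}\label{eq:smallball}
P(\norm{\Xi+W}_K\le\epsilon)\ge\kappa^{-1}\epsilon^ne^{-\mu T/\epsilon^2},\qquad0<\epsilon\le1 .
\end{equation}
Here and below, $\kappa$ denotes a positive constant which may change between occurrences.

\section{Discretization schemes}
\label{sec:schemes}

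A scheme is a family of nonnegative Borel functions $p_{s,t}(x,y)$ which take the place of the transition density from $x$ at time $s$ to $y$ at time $t$.
We write
\[
\delta:=t-s,\qquad\Delta:=y-x,\qquad\eta:=\delta+|\Delta|^2,
\]
and denote by $g_\delta$ the density of $\mathcal N(0,\delta\I)$.

\begin{defn}\label{th:scheme}
Let $C(t,x)$ be a continuous field of symmetric matrices.
A scheme is \emph{consistent with correction $C$} if
\begin{equation}\label{eq:consistent}
\ln p_{s,t}(x,y)=\ln g_\delta\big(\Delta-\delta b_{s,t}(x)\big)+\tfrac12\Delta\trans C(s,x)\Delta-\tfrac12\delta\tr C(s,x)+e,
\end{equation}
where the $b_{s,t}$ are $C^1$ maps and, uniformly over $s$ and over $x,y$ in any bounded set,
\begin{enumerate}[a.]
\item $b_{s,t}(x)-f(s,x)$ and $\nabla b_{s,t}(x)-\nabla f(s,x)$ vanish with $\delta$;
\item $e/\eta$ is bounded for small $\delta$ and vanishes with $\eta$.
\end{enumerate}
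A scheme is \emph{stable} if there are a constant $L$ and $L$-Lipschitz maps $\beta_{s,t}$ with $|\beta_{s,t}(0)|\le L$ such that, for all small $\delta$ and all $s,x,u$,
\begin{equation}\label{eq:stable}
p_{s,t}\big(x,\,x+\delta\beta_{s,t}(x)+u\big)\le g_\delta(u)\,e^{L(\delta+|u|^2)}.
\end{equation}
\end{defn}

Informally, \eqref{eq:consistent} says that one step has covariance $\delta\I+\delta^2C+o(\delta^2)$.
That terms beyond the Euler approximation matter for path densities has long been known in physics \citep{horsthemke}.
Stability will only be used for statements about global maxima.
We now verify these properties for the usual schemes.

\subsection{The $\theta$-schemes}

For $\theta\in[0,1]$, the step $y=x+\delta[(1-\theta)f(s,x)+\theta f(t,y)]+W_t-W_s$ corresponds to
\begin{equation}\label{eq:theta}
p_{s,t}(x,y)=\big|\det\big(\I-\theta\delta\nabla f(t,y)\big)\big|\;g_\delta\big(\Delta-\delta[(1-\theta)f(s,x)+\theta f(t,y)]\big).
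\end{equation}
The Euler scheme is $\theta=0$ and the trapezoidal scheme is $\theta=\frac12$.
If the implicit equation is not uniquely solvable, we take \eqref{eq:theta} as the definition, since it is the expression used in the optimization.

\begin{lem}\label{th:theta}
The $\theta$-scheme is consistent with $C=\theta(\nabla f+\nabla f\trans)$.
It is stable if $\nabla f$ is bounded.
\end{lem}
\begin{proof}
Let $b:=(1-\theta)f(s,x)+\theta f(t,x)$ and $d:=\theta[f(t,y)-f(t,x)]$.
On bounded sets $d=O(|\Delta|)$, and $d=\theta\nabla f(s,x)\Delta+o(|\Delta|)$ as $\eta\to0$.
Consistency follows from
\[
\ln g_\delta(\Delta-\delta b-\delta d)=\ln g_\delta(\Delta-\delta b)+(\Delta-\delta b)\cdot d-\tfrac12\delta|d|^2,
\]
because the logarithm of the determinant is $O(\delta)$ and equals $-\theta\delta\diverg f(s,x)+o(\delta)$ as $\eta\to0$.

Now let $\norm{\nabla f}\le\ell$ and $\ell\delta\le\frac12$.
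The equation $\beta=(1-\theta)f(s,x)+\theta f(t,x+\delta\beta)$ defines a $2\ell$-Lipschitz map $\beta(x)$ with $|\beta(0)|\le2\max_t|f(t,0)|$.
At $y=x+\delta\beta(x)+u$ the argument of $g_\delta$ in \eqref{eq:theta} is $u-\theta\delta[f(t,y)-f(t,y-u)]$, whose norm is at least $(1-\ell\delta)|u|$.
The determinant is at most $e^{n\ell\delta}$, so \eqref{eq:stable} holds.
\end{proof}

\subsection{It\^o--Taylor scheme}

The order 1.5 scheme \citep[Sec.~10.4]{kloeden} is defined when $f_1:=\partial_tf+(\nabla f)f+\frac12\sum_j\partial_j^2f$ exists, and we suppose that $f_1$ is continuous.
With all coefficients evaluated at $(s,x)$, its step is
\[
y=x+\delta f+\tfrac12\delta^2f_1+W_t-W_s+\nabla f\int_s^t(W_\tau-W_s)\,\dd\tau .
\]

\begin{lem}\label{th:taylor}
This scheme is consistent with $C=\frac12(\nabla f+\nabla f\trans)$.
It is stable if $\nabla f$ is bounded and $f_1$ is either bounded or uniformly Lipschitz in $x$.
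\end{lem}
\begin{proof}
The vector $w:=\Delta-\delta f-\frac12\delta^2f_1$ is centred Gaussian with covariance $\delta(\I+\delta C+\frac13\delta^2\nabla f\nabla f\trans)$.
Wherever $\nabla f$ is bounded, it follows that
\[
\ln p_{s,t}(x,y)=\ln g_\delta(w)+\tfrac12w\trans Cw-\tfrac12\delta\tr C+O(\delta^2+\delta|w|^2).
\]
On bounded sets this is \eqref{eq:consistent} with $b_{s,t}=f(s,\cdot)$ and $e=O(\delta^2+\delta|\Delta|)$.
If $f_1$ is Lipschitz, it gives \eqref{eq:stable} with $\beta=f+\frac12\delta f_1$.
If $f_1$ is bounded, take $\beta=f$ and use $\ln g_\delta(w)\le\ln g_\delta(u)+\kappa\delta|u|$.
\end{proof}

\subsection{Exact transition density}

The transition probability of \eqref{eq:sde} has a density which is continuous in $y$ \citep{bogachev}.
We always use this version, so the bounds below need only be proved for almost every $y$.

\begin{lem}\label{th:exact}
The exact density is consistent with $C=\frac12(\nabla f+\nabla f\trans)$.
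It is stable if $\nabla f$ is bounded.
\end{lem}
\begin{proof}
Measure time from $s$.
Let $\bar W$ be a Brownian bridge on $[0,\delta]$, so that $\dd\bar W_\tau=\dd W_\tau-\bar W_\tau\,\dd\tau/(\delta-\tau)$, and let $\bar X_\tau:=x+\tau\Delta/\delta+\bar W_\tau$.
For bounded $\nabla f$, Girsanov's theorem and conditioning on the endpoint give the standard formula \citep[cf.][]{delyon}
\begin{equation}\label{eq:bridge}
p(x,y)=g_\delta(\Delta)\,\E\exp\Big(\int_0^\delta f(\tau,\bar X_\tau)\cdot\dd\bar X_\tau-\frac12\int_0^\delta|f(\tau,\bar X_\tau)|^2\dd\tau\Big).
\end{equation}
The variable $\xi:=\delta^{-1/2}\big(\sup_\tau|\bar W_\tau|+\int_0^\delta|\bar W_\tau|(\delta-\tau)^{-1}\dd\tau\big)$ is finite and its law does not depend on $\delta$.
By Fernique's theorem, $\E e^{\alpha\xi^2}<\infty$ for some $\alpha>0$.

\emph{Stability.}
Let $\Phi_\tau$ solve $\dot\Phi=f(\tau,\Phi)$ from $x$.
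The map $\beta(x):=(\Phi_\delta-x)/\delta$ has the required bounds by Gr\"onwall's inequality.
The process $X-\Phi$ has a drift $f^*$ with $|f^*(\tau,z)|\le\kappa|z|$.
Apply \eqref{eq:bridge} to it, with the bridge from $0$ to $u$.
Along that bridge $|f^*|\le\kappa(|u|+\sqrt\delta\xi)$, so the exponent is at most
\[
\int_0^\delta f^*\cdot\dd W-\int_0^\delta|f^*|^2\dd\tau+\kappa(|u|^2+\delta\xi^2).
\]
The exponential of twice the first two terms has mean at most one.
The Cauchy--Schwarz inequality and $\E e^{2\kappa\delta\xi^2}\le(\E e^{\alpha\xi^2})^{2\kappa\delta/\alpha}$ then give \eqref{eq:stable}.

\emph{Consistency for compactly supported $f$.}
Let $b:=\delta^{-1}\int_0^\delta f(\tau,x)\,\dd\tau$ and $A:=\nabla f(0,x)$.
By \eqref{eq:bridge}, $p=g_\delta(\Delta-\delta b)\,\E e^Y$ with $Y:=\int(f-b)\cdot\dd\bar X-\frac12\int(|f|^2-|b|^2)\,\dd\tau$.
Write
\[
f(\tau,\bar X_\tau)-b=[f(\tau,x)-b]+A(\bar X_\tau-x)+\rho_\tau .
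\]
Here $|\bar X_\tau-x|\le|\Delta|+\sqrt\delta\xi$ and $|\rho_\tau|\le\omega(\delta+|\bar X_\tau-x|)\,|\bar X_\tau-x|$, where $\omega$ is a bounded modulus of continuity of $\nabla f$.
Let $\eta\to0$.
The bracket has zero time integral, so it contributes to $Y$ a centred Gaussian variable of variance $o(\delta)$.
By the Burkholder--Davis--Gundy inequality and the definition of $\xi$, the other two terms contribute $O(\eta)$ and $o(\eta)$ in $L^4$, respectively.
The contribution of the linear term has mean
\[
\tfrac12\Delta\trans A\Delta-\int_0^\delta\frac{\E[\bar W_\tau\trans A\bar W_\tau]}{\delta-\tau}\,\dd\tau=\tfrac12\Delta\trans A\Delta-\tfrac12\delta\tr A .
\]
The Lebesgue integral in $Y$ is $o(\delta)$ in $L^4$.
Hence $\E Y=\frac12\Delta\trans A\Delta-\frac12\delta\tr A+o(\eta)$ and $(\E Y^4)^{1/2}=o(\eta)$.
Since $f$ is bounded, $\E e^{2|Y|}$ is bounded when $\Delta$ is.
The inequalities $\E Y\le\ln\E e^Y\le\E Y+\E[Y^2e^{|Y|}]$ now show that $e$ is bounded and $o(\eta)$, and therefore also $O(\eta)$.

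\emph{Consistency in general.}
Let $|x|,|y|<R$.
Let $\tilde p$ be the density for a compactly supported drift which equals $f$ on the ball of radius $R'$.
Choose $R'$ so large that, for small $\delta$, a path starting in the ball of radius $2R$ leaves the ball of radius $R'$ within time $\delta$ with probability at most $e^{-3R^2/\delta}$.
Split $p$ and $\tilde p$ according to the number $j$ of trips out of the larger ball and back to the smaller one.
The terms with $j=0$ coincide.
After the last return the path stays in the larger ball and covers a distance of at least $R$, so the density of that last piece is at most $\kappa$ by \eqref{eq:bridge}.
The $j$th term is thus at most $\kappa e^{-3jR^2/\delta}$, and $|p-\tilde p|\le\kappa e^{-3R^2/\delta}$.
Since $\tilde p\ge\kappa^{-1}e^{-2R^2/\delta}$, we get $\ln p-\ln\tilde p=o(\delta)$.
\end{proof}

To pass from single steps to tubes, we next study a Gaussian random walk conditioned to stay near a given path.

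\section{Probability of tubes around arbitrary paths}
\label{sec:tubes}

Let $\gamma$ be the standard Gaussian measure on a finite-dimensional Euclidean space and $B$ a symmetric convex body.
Denote by $\E_\phi$ the expectation under $\gamma$ conditioned on $\phi+B$, and by $x$ the integration variable.
Define the cost of the shift and the barycentre by
\[
c(\phi):=\ln\frac{\gamma(B)}{\gamma(\phi+B)},\qquad m:=\E_\phi[x].
\]
Since $m\in\phi+B$, the deviation $z:=x-m$ lies in $2B$.
We use four known results.

\begin{thm}\label{th:known}\hfill
\begin{enumerate}[a.]
\item \citep{anderson} $\gamma(\phi+B)\le\gamma(B)$ for all $\phi$.
\item \textup{(Pr\'ekopa--Leindler; see \citealp{bobkov})} If $u,v,w\ge0$ are measurable and $u(x)v(y)\le w(\frac{x+y}2)^2$ for all $x,y$, then $\int u\int v\le(\int w)^2$.
\item \citep{bobkov} If $F$ is $L$-Lipschitz, then $\ln\E_\phi e^F\le\E_\phi F+\frac12L^2$.
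\item \citep{cordero} The function $s\mapsto\ln\gamma(e^sB)$ is concave.
\end{enumerate}
\end{thm}

The next lemma shows that the fluctuations in a shifted body resemble those in the centred one, with an error which depends only on the cost.
Its first part is a variant of the explicit Anderson inequalities used by \citet{dashti} and \citet{lambley}.
The second applies the method of \citet{maurey} to the two opposite shifts.

\begin{lem}\label{th:shift}
For all $\phi$,
\begin{equation}\label{eq:cost}
\tfrac12|m|^2\le c(\phi)\le\tfrac12|\phi|^2 .
\end{equation}
If $F$ is $L$-Lipschitz on $2B$, then
\begin{equation}\label{eq:shift}
\ln\E_\phi e^{F(z)}\le\E_0F+\tfrac12L^2+4L\sqrt{c(\phi)} .
\end{equation}
\end{lem}
\begin{proof}
By translation, Jensen's inequality and Thm.~\ref{th:known}a,
\begin{align*}
\gamma(\phi+B)&=\gamma(B)\,\E_0e^{-\phi\cdot x-|\phi|^2/2}\ge\gamma(B)e^{-|\phi|^2/2},\\
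\gamma(B)\ge\gamma(\phi-m+B)&=\gamma(\phi+B)\,\E_\phi e^{m\cdot x-|m|^2/2}\ge\gamma(\phi+B)e^{|m|^2/2}.
\end{align*}
This proves \eqref{eq:cost}.

Extend $F$ to an $L$-Lipschitz function on the whole space and put $F_m(x):=F(x-m)$.
Let $g$ be the density of $\gamma$, let $a>0$, and define
\[
u:=e^{aF_m}1_{\phi+B}\,g,\qquad v:=1_{-\phi+B}\,g,\qquad w:=e^{aF_m/2+a^2L^2/8}1_B\,g .
\]
If $x\in\phi+B$ and $y\in-\phi+B$, their midpoint $\bar x$ lies in $B$.
Moreover $g(x)g(y)=g(\bar x)^2e^{-|x-y|^2/4}$ and
\[
aF_m(x)-aF_m(\bar x)\le\tfrac12aL|x-y|\le\tfrac14|x-y|^2+\tfrac14a^2L^2 .
\]
Thus Thm.~\ref{th:known}b applies.
Together with $\gamma(-\phi+B)=\gamma(\phi+B)$ and Thm.~\ref{th:known}c, it gives
\[
a\E_\phi F_m\le\ln\E_\phi e^{aF_m}\le2c(\phi)+\tfrac14a^2L^2+2\ln\E_0e^{aF_m/2}\le2c(\phi)+\tfrac12a^2L^2+a\E_0F_m .
\]
Optimizing over $a$ yields $\E_\phi F_m\le\E_0F_m+2L\sqrt{c(\phi)}$.
By \eqref{eq:cost}, $\E_0F_m\le\E_0F+L\sqrt{2c(\phi)}$.
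One more application of Thm.~\ref{th:known}c proves \eqref{eq:shift}.
\end{proof}

We now fix any sequence of partitions $0=t_0<\dots<t_{N_i}=T$ with meshes $\mesh_i\to0$, and any radii $\epsilon_i\in[0,1]$ with $\epsilon_i\to0$.
The index $i$ is omitted when possible.
We write $\delta_k:=t_{k+1}-t_k$, $x_k:=x(t_k)$ and $\Delta x_k:=x_{k+1}-x_k$, and sums run over $0\le k<N_i$.
Let $\cH_i\subset\cH$ be the piecewise linear paths over the $i$th partition and $\Pi_i\colon\cC\to\cH_i$ the interpolation map.

The notation above is applied to $(\cH_i,\norm{\cdot}_\cH)$ and $B_i:=\{x\in\cH_i:\norm{x}_K\le\epsilon_i\}$.
Its standard Gaussian measure $\gamma_i$ is the law of $\Pi_i(\Xi+W)$.
For $\epsilon_i>0$, \eqref{eq:smallball} gives
\begin{equation}\label{eq:smallball2}
\gamma_i(B_i)\ge e^{-\kappa/\epsilon_i^2}.
\end{equation}
For $\epsilon_i=0$ we define $\E_\phi$ as evaluation at $\phi$ and $c(\phi):=\frac12\norm{\phi}_\cH^2$, so that Lem.~\ref{th:shift} holds trivially.

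The radius will enter the limit only through the matrix function
\[
\Gamma_i(t):=\E_0[\Delta x_k\Delta x_k\trans]/\delta_k,\qquad t_k\le t<t_{k+1},
\]
which is the fraction of the quadratic variation that survives inside the tube.
By the sign symmetries of $K$, it is diagonal.
Its diagonal entries lie in $[0,1]$, as is seen by applying Thm.~\ref{th:known}c to small multiples of the coordinates of $\Delta x_k/\sqrt{\delta_k}$.

\begin{lem}\label{th:moments}
Let $\phi\in\cH_i$ and $c:=c(\phi)$.
Let $v_k$ be constant vectors and $\rho_k$ Borel functions of $x_0,\dots,x_k$.
The following hold with constants independent of $i$ and $\phi$.
\begin{enumerate}[a.]
\item $\ln\E_\phi\exp\sum v_k\cdot\Delta z_k\le\frac12\sum\delta_k|v_k|^2$.
\item If $|\rho_k|\le a\epsilon$ on $\phi+B_i$, where $a>0$ and $a\epsilon^2\le1$, then $\ln\E_\phi\exp\sum\rho_k\cdot\Delta x_k\le\kappa a(1+\epsilon^2c)$.
\item Let $A$ be a $C^1$ matrix function on $\cT$, let $D$ be a continuous one, and define
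\[
F(z):=\sum\big[(A_kz_k)\cdot\Delta z_k+\Delta z_k\trans D_k\Delta z_k\big].
\]
Then $\ln\E_\phi e^{F(z)}\le\sum\delta_k\tr\big[\Gamma_i(t_k)(D_k-\frac12A_k)\big]+\kappa_{A,D}\,\epsilon(1+\sqrt c)$.
\item For each $L$ there are $\kappa_L$ and $i_L$ such that, if $i\ge i_L$, $|v_k|\le L$ and $|\rho_k|\le L\epsilon$ on $\phi+B_i$, then
\[
\ln\E_\phi\exp\sum\big[(v_k+\rho_k)\cdot\Delta x_k+L|\Delta x_k|^2\big]\le\kappa_L+\tfrac12c .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Items a--c are trivial for $\epsilon=0$, so take $\epsilon>0$ for them.
Item a is Thm.~\ref{th:known}c for a linear function with mean zero.

Item b is a classical argument \citep[Sec.~VI.9]{ikeda}.
Replace $\rho_k$ by zero wherever $|\rho_k|>a\epsilon$, which changes nothing on the tube.
Let $Y:=\sum\rho_k\cdot\Delta x_k$ and $\alpha:=1/(a\epsilon^2)\ge1$.
Successive conditioning gives $\int e^{\alpha Y}\dd\gamma_i\le e^{T/(2\epsilon^2)}$.
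By Jensen's inequality and \eqref{eq:smallball2},
\[
\ln\E_\phi e^Y\le\alpha^{-1}\ln\E_\phi e^{\alpha Y}\le a\epsilon^2\Big(\frac{T}{2\epsilon^2}+\frac{\kappa}{\epsilon^2}+c\Big).
\]

For item c, the derivative of $F$ at $z\in2B_i$ in the direction $h\in\cH_i$ is
\[
\sum(A_kh_k)\cdot\Delta z_k+\sum\big[A_kz_k+(D_k+D_k\trans)\Delta z_k\big]\cdot\Delta h_k .
\]
The sequences $h_k$ and $A_kh_k$ have supremum and total variation $O(\norm{h}_\cH)$, while $z_k=O(\epsilon)$.
After a summation by parts in the first sum, both sums are $O(\epsilon\norm{h}_\cH)$.
Hence $F$ is $O(\epsilon)$-Lipschitz on $2B_i$.
In $\E_0F$, products of different coordinates have mean zero by the sign symmetries.
For the $j$th coordinate,
\[
z_k^j\Delta z_k^j=\tfrac12\big[(z_{k+1}^j)^2-(z_k^j)^2\big]-\tfrac12(\Delta z_k^j)^2,
\]
and the brackets contribute $O(\epsilon^2)$ after a summation by parts.
Thus $\E_0F$ equals the sum of traces up to $O(\epsilon^2)$, and \eqref{eq:shift} gives item c.

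For item d, \eqref{eq:cost} gives $\sum v_k\cdot\Delta m_k\le L\sqrt{2Tc}$ and $\sum|\Delta x_k|^2\le2\sum|\Delta z_k|^2+4\mesh c$.
By H\"older's inequality and items a--c, the left-hand side is at most $\kappa[1+\sqrt c+(\mesh+\epsilon^2)c]$.
This is at most $\kappa_L+\frac12c$ for large $i$.
\end{proof}

The $\Gamma_i$ are uniformly bounded, so every subsequence has a further subsequence which converges weakly in $L^2(\cT)$.
To compute the limits, let $\chi_r(x,y):=e^{-r^2|x-y|^2/2}$ for $r\in(0,\infty)$.
This kernel is symmetric, continuous and positive on $K\times K$.
By the Perron--Frobenius--Jentzsch theorem, its dominant eigenvalue $\lambda(r)$ on $L^2(K)$ is simple and has a positive continuous eigenfunction $u_r$ of unit norm.
Moreover, the iterated kernels satisfy
\begin{equation}\label{eq:jentzsch}
\lambda(r)^{-j}\chi_r^{(j)}(x,y)\to u_r(x)u_r(y)\quad\text{uniformly as }j\to\infty .
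\end{equation}
Define
\[
\Gamma^{(r)}:=\frac{r^2}{\lambda(r)}\int_K\int_K(y-x)(y-x)\trans\chi_r(x,y)u_r(x)u_r(y)\,\dd x\,\dd y .
\]

\begin{lem}\label{th:gamma}
The following limits hold in $L^2(\cT)$.
\begin{enumerate}[a.]
\item If $N_i\epsilon_i^2\to0$, then $\Gamma_i\to\Gamma^{(0)}:=0$.
\item If $\mesh_i/\epsilon_i^2\to0$, then $\Gamma_i\to\Gamma^{(\infty)}:=\I$.
\item If $\max_k|\epsilon_i/\sqrt{\delta_k}-r|\to0$ with $0<r<\infty$, then $\Gamma_i\to\Gamma^{(r)}$.
\end{enumerate}
The function $q(r):=\frac1n\tr\Gamma^{(r)}$ is an increasing bijection from $[0,\infty]$ to $[0,1]$, and
\begin{equation}\label{eq:q}
q(r)=-\frac{r\lambda'(r)}{n\lambda(r)},\qquad0<r<\infty .
\end{equation}
If $K$ is a Euclidean ball, then $\Gamma^{(r)}=q(r)\I$.
\end{lem}
\begin{proof}
Let $V:=\sum|\Delta x_k|^2$, so that $\E_0V=\int_0^T\tr\Gamma_i\,\dd t$.
Item a follows from $V\le\kappa N\epsilon^2$ on $B_i$.
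For $\alpha>0$, Jensen's inequality and \eqref{eq:smallball2} give
\[
-\alpha\E_0V\le\frac\kappa{\epsilon^2}-\frac n2\sum\ln(1+2\alpha\delta_k)\le\frac\kappa{\epsilon^2}-n\alpha T+n\alpha^2\mesh T .
\]
Taking $\alpha=1/(\epsilon\sqrt{\mesh})$ we obtain
\begin{equation}\label{eq:deficit}
0\le\int_0^T\tr(\I-\Gamma_i)\,\dd t\le\kappa\sqrt{\mesh}/\epsilon,
\end{equation}
which proves item b.

For item c, put $w_k:=x_k/\epsilon$ and $r_k:=\epsilon/\sqrt{\delta_k}$.
Under $\E_0$, the density of the $w_k$ on $K^{N+1}$ is proportional to $e^{-\epsilon^2|w_0|^2/2}\prod\chi_{r_k}(w_k,w_{k+1})$.
Fix $t\in(0,T)$ and $j$, and let $t_k\le t<t_{k+1}$.
Given $w_{k-j}=x'$ and $w_{k+j+1}=y'$, the density of $(w_k,w_{k+1})$ at $(x,y)$ is proportional to
\[
\chi_r^{(j)}(x',x)\,\chi_r(x,y)\,\chi_r^{(j)}(y,y')\,(1+o(1)),
\]
uniformly as $i\to\infty$.
Letting $i\to\infty$ and then $j\to\infty$, \eqref{eq:jentzsch} gives $\Gamma_i(t)\to\Gamma^{(r)}$.
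Bounded convergence proves item c.

The simple eigenvalue $\lambda$ is analytic in $r$, and first order perturbation gives \eqref{eq:q}.
By its definition $q(r)\le\kappa r^2$, and \eqref{eq:deficit} for uniform partitions gives $1-q(r)\le\kappa/r$.
By \eqref{eq:jentzsch}, the probability that a standard Gaussian random walk stays in $rK$ for $N$ steps has exponential rate $\ln[(2\pi)^{-n/2}r^n\lambda(r)]$.
By Thm.~\ref{th:known}d this rate is concave in $\ln r$, so its derivative $n(1-q)$ is nonincreasing.
Since $q$ is analytic and not constant, it is strictly increasing.
The last claim follows from rotational symmetry.
\end{proof}

\section{Limit of the discretized problems}
\label{sec:limit}

Fix a consistent scheme, and write $p_k$, $b_k$ and $\beta_k$ for its data on $[t_k,t_{k+1}]$.
For $\epsilon_i>0$, the merit of $\phi\in\cH_i$ is
\begin{equation}\label{eq:merit1}
M_i(\phi):=\ln\Big(\frac{(2\pi)^{-n/2}}{\gamma_i(B_i)}\int_{\phi+B_i}\nu(x_0)\psi(x)\prod_kp_k(x_k,x_{k+1})\,\dd x_0\cdots\dd x_N\Big).
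\end{equation}
Up to a constant, this is the logarithm of the discretized posterior probability of the tube around $\phi$.
Equivalently,
\begin{equation}\label{eq:merit2}
M_i(\phi)=\ln\E_\phi\big[\nu(x_0)e^{|x_0|^2/2}\psi(x)\Lambda(x)\big]-c(\phi),\qquad
\Lambda(x):=\prod_k\frac{p_k(x_k,x_{k+1})}{g_{\delta_k}(\Delta x_k)} .
\end{equation}
For $\epsilon_i=0$ we take \eqref{eq:merit2} as the definition.
It is then the logarithm of the discretized posterior density, up to a constant, and for $\theta=0$ and $\theta=\frac12$ it gives the two merits of \citet{dutra}.

We suppose that $\Gamma_i$ converges weakly to some $\Gamma$, which always holds along a subsequence.
The limit merit will be
\begin{equation}\label{eq:limit}
H_\Gamma(\phi):=\He(\phi)-\frac12\int_0^T\tr\big[\Gamma\,\nabla f+(\I-\Gamma)\,C\big]\dd t .
\end{equation}
Three lemmas lead to the main theorem.
The first two start from the following consequence of \eqref{eq:consistent}:
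\begin{equation}\label{eq:lambda}
\ln\Lambda=\sum\Big[b_k(x_k)\cdot\Delta x_k+\tfrac12\Delta x_k\trans C(t_k,x_k)\Delta x_k-\tfrac12\delta_k\big(|b_k(x_k)|^2+\tr C(t_k,x_k)\big)+e_k\Big].
\end{equation}

\begin{lem}\label{th:bound}
For each $R$ there is a $\kappa$ such that $M_i(\phi)\le\kappa-\frac12c(\phi)$ for all large $i$ and all $\phi\in\cH_i$ with $\norm{\phi}_K\le R$.
\end{lem}
\begin{proof}
On these tubes, \eqref{eq:lambda} gives $\ln\Lambda\le\sum b_k(x_k)\cdot\Delta x_k+\kappa(1+\sum|\Delta x_k|^2)$, and the other factors in \eqref{eq:merit2} are bounded.
Apply Lem.~\ref{th:moments}d with $v_k:=b_k(\phi_k)$ and $\rho_k:=b_k(x_k)-v_k$.
\end{proof}

\begin{lem}\label{th:asymptotics}
Let $\phi^i\in\cH_i$ converge to $\phi$ in $\cC$, with $c(\phi^i)$ bounded.
Then $\phi\in\cH$, the barycentres $m^i$ converge to $\phi$ weakly in $\cH$, and
\[
M_i(\phi^i)+c(\phi^i)\to H_\Gamma(\phi)+\tfrac12\norm{\phi}_\cH^2 .
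\]
\end{lem}
\begin{proof}
By \eqref{eq:cost} the $m^i$ are bounded in $\cH$, and $\norm{m^i-\phi^i}_K\le\epsilon_i$.
This proves the first two claims.
Uniformly over $x\in\phi^i+B_i$, we have $x\to\phi$ in $\cC$ and therefore $\max_k|\Delta x_k|\to0$.
Since $\nu$ and $\psi$ are continuous, it remains to show that
\[
\ln\E_{\phi^i}\Lambda\to\ell:=\int_0^T\Big(f\cdot\dot\phi-\tfrac12|f|^2-\tfrac12\tr\big[\Gamma\nabla f+(\I-\Gamma)C\big]\Big)\dd t .
\]

Fix $a\in(0,1)$.
Choose smooth functions $w(t)$ and $A(t)$ which are uniformly within $a$ of $f(t,\phi(t))$ and $\nabla f(t,\phi(t))$.
Put
\[
v_k:=b_k(m_k),\qquad\rho_k:=b_k(x_k)-v_k-A_kz_k,\qquad D(t):=\tfrac12C(t,\phi(t)).
\]
For large $i$ we have $|v_k-w_k|\le2a$ and $|\rho_k|\le2a|z_k|\le\kappa a\epsilon$ on the tube.

In the first term of \eqref{eq:lambda}, substitute $b_k(x_k)=v_k+A_kz_k+\rho_k$ and $\Delta x_k=\Delta m_k+\Delta z_k$.
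Weak convergence gives $\sum v_k\cdot\Delta m_k\to\int_0^Tf\cdot\dot\phi\,\dd t$.
Summation by parts gives $\sum w_k\cdot\Delta z_k=O(\epsilon)$.
The bound on $\norm{m}_\cH$ gives $\sum(A_kz_k)\cdot\Delta m_k=O(\epsilon)$ and $\sum|\Delta m_k|^2\to0$.
Finally, $e_k=o(\delta_k+|\Delta x_k|^2)$ uniformly.
With $F$ as in Lem.~\ref{th:moments}c, we conclude that, uniformly on the tube,
\begin{multline*}
\ln\Lambda=\int_0^T\big(f\cdot\dot\phi-\tfrac12|f|^2-\tfrac12\tr C\big)\dd t\\
+\sum(v_k-w_k)\cdot\Delta z_k+\sum\rho_k\cdot\Delta x_k+F(z)+o(1)\Big(1+\sum|\Delta z_k|^2\Big).
\end{multline*}

Multiply by $\pm1$ and apply H\"older's inequality to the four random terms.
By Lem.~\ref{th:moments}a--b, the first two contribute at most $\kappa a$ to the logarithm of the expectation.
By Lem.~\ref{th:moments}c and the weak convergence of $\Gamma_i$, the third contributes at most
\[
\pm\int_0^T\tr\big[\Gamma(D-\tfrac12A)\big]\dd t+o(1)\le\pm\frac12\int_0^T\tr\big[\Gamma(C-\nabla f)\big]\dd t+\kappa a+o(1).
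\]
The fourth contributes $o(1)$ by Jensen's inequality, because $\E_{\phi^i}\exp\sum|\Delta z_k|^2$ is bounded by Lem.~\ref{th:moments}c.
Therefore
\[
\limsup_i\ \ln\E_{\phi^i}\Lambda^{\pm1}\le\pm\ell+\kappa a,
\]
with $\kappa$ independent of $a$.
Let $a\to0$ and use $\E_{\phi^i}[\Lambda]\,\E_{\phi^i}[\Lambda^{-1}]\ge1$.
\end{proof}

\begin{lem}\label{th:confinement}
Suppose that the scheme is stable and that $\nu$ vanishes at infinity.
Then $\sup M_i$ is bounded above for large $i$, and every sequence $\phi^i\in\cH_i$ with $\liminf M_i(\phi^i)>-\infty$ is bounded in $\cC$.
\end{lem}
\begin{proof}
Given $\phi\in\cH_i$, define $h\in\cH_i$ by $h_0:=\phi_0$ and $\Delta h_k:=\delta_k\beta_k(\phi_k)$.
Put $\tilde\phi:=\phi-h$, $\tilde x:=x-h$ and $\rho_k:=\beta_k(x_k)-\beta_k(\phi_k)$.
On the tube, $\tilde x_0$ and $\rho_k$ are $O(\epsilon)$, uniformly in $\phi$.
Taking $u=\Delta\tilde x_k-\delta_k\rho_k$ in \eqref{eq:stable} gives
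\[
p_k(x_k,x_{k+1})\le g_{\delta_k}(\Delta\tilde x_k)\exp\big(\rho_k\cdot\Delta\tilde x_k+\kappa\delta_k+\kappa|\Delta\tilde x_k|^2\big).
\]
Change the variable to $\tilde x\in\tilde\phi+B_i$ in \eqref{eq:merit1}, or substitute directly in \eqref{eq:merit2} if $\epsilon=0$.
By Lem.~\ref{th:moments}d, for all large $i$ and all $\phi\in\cH_i$,
\[
M_i(\phi)\le\kappa+\ln\max_{\phi_0+\epsilon K}\nu-\tfrac12c(\tilde\phi).
\]
Thus $M_i$ is bounded above, and a lower bound on $M_i(\phi)$ bounds both $\phi_0$ and $c(\tilde\phi)$.
By \eqref{eq:cost}, $\norm{\tilde\phi}_K\le\epsilon+\kappa\sqrt{c(\tilde\phi)}$.
Since $\phi_k=\phi_0+\tilde\phi_k+\sum_{j<k}\delta_j\beta_j(\phi_j)$, the discrete Gr\"onwall inequality bounds $\phi$.
\end{proof}

We call $\phi^i\in\cH_i$ a \emph{sequence of estimates} if $M_i(\phi^i)\ge\sup M_i-o(1)$.
This includes any sequence of exact maximizers.
We can now state the main result.

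\begin{thm}\label{th:main}
Let Assumption~\ref{th:assum} hold and let the scheme be consistent with correction $C$.
Let $\mesh_i\to0$, $\epsilon_i\to0$ and $\Gamma_i\to\Gamma$ weakly.
\begin{enumerate}[a.]
\item The discretized problems hypo-converge in $\cC$ to the maximization of $H_\Gamma$.
More precisely, for every $\phi\in\cC$ we have $M_i(\Pi_i\phi)\to H_\Gamma(\phi)$, and $\limsup M_i(\phi^i)\le H_\Gamma(\phi)$ whenever $\phi^i\in\cH_i$ converge uniformly to $\phi$.
\item Every sequence $\phi^i\in\cH_i$ which is bounded in $\cC$ and has $\liminf M_i(\phi^i)>-\infty$ is relatively compact in $\cC$.
\item Let $\hat\phi$ be the only maximizer of $H_\Gamma$ over a closed ball of $\cC$ centred at $\hat\phi$.
If the $\phi^i$ maximize $M_i$ over that ball up to $o(1)$, then $\phi^i\to\hat\phi$.
\item Every bounded sequence of estimates is relatively compact, and its cluster points maximize $H_\Gamma$.
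\item If the scheme is stable and $\nu$ vanishes at infinity, then every sequence of estimates is bounded, $H_\Gamma$ attains its maximum, and $\sup M_i\to\max H_\Gamma$.
\end{enumerate}
If all $\epsilon_i$ are zero, the convergence in item c and the compactness in item d hold in the norm of $\cH$.
\end{thm}
\begin{proof}
Under the hypotheses of item b, the costs $c(\phi^i)$ are bounded by Lem.~\ref{th:bound}.
By \eqref{eq:cost} the barycentres are bounded in $\cH$, which embeds compactly in $\cC$.
They are within $\epsilon_i$ of the $\phi^i$, so item b follows.

For the upper bound in item a, it suffices to consider subsequences along which $M_i(\phi^i)$ is bounded below.
The costs are then bounded and Lem.~\ref{th:asymptotics} applies.
The bound follows from
\[
\liminf c(\phi^i)\ge\liminf\tfrac12\norm{m^i}_\cH^2\ge\tfrac12\norm{\phi}_\cH^2 .
\]
This also gives $M_i(\Pi_i\phi)\to-\infty$ for $\phi\notin\cH$.
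For $\phi\in\cH$ we have $c(\Pi_i\phi)\le\frac12\norm{\Pi_i\phi}_\cH^2\le\frac12\norm{\phi}_\cH^2$, so Lem.~\ref{th:asymptotics} gives $\liminf M_i(\Pi_i\phi)\ge H_\Gamma(\phi)$.

In item c, $\Pi_i\hat\phi$ eventually lies in the ball, so $\liminf M_i(\phi^i)\ge H_\Gamma(\hat\phi)>-\infty$.
By items a and b, the sequence is relatively compact and its only cluster point is $\hat\phi$.
Likewise, any sequence of estimates satisfies $\liminf M_i(\phi^i)\ge\sup H_\Gamma$, and this supremum exceeds $-\infty$ by Assumption~\ref{th:assum}c.
Item d then follows from items a and b, and item e from Lem.~\ref{th:confinement}.

Finally, let $\epsilon_i=0$.
Along a subsequence converging to $\phi$ in item c or d, the merits tend to the finite value $H_\Gamma(\phi)$.
By Lem.~\ref{th:asymptotics}, $\norm{\phi^i}_\cH\to\norm{\phi}_\cH$ and $\phi^i=m^i\to\phi$ weakly.
Hence $\phi^i\to\phi$ in $\cH$.
\end{proof}

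If $C=\frac12(\nabla f+\nabla f\trans)$, then $H_\Gamma=H$ for every $\Gamma$, and convergence of the $\Gamma_i$ need not be assumed.
By Lemmas \ref{th:theta}--\ref{th:exact}, \emph{the trapezoidal scheme, the order 1.5 It\^o--Taylor scheme and the exact density lead to MAP state path estimation however the radius and the step vanish}.
At zero radius this proves the conjecture of \citet[Sec.~10]{dutra} on the It\^o--Taylor scheme.

For the $\theta$-scheme with uniform partitions, isotropic noise and $\epsilon_i/\sqrt{\mesh_i}\to r\in[0,\infty]$, Lem.~\ref{th:gamma} gives
\begin{equation}\label{eq:crossover}
H_\Gamma(\phi)=\He(\phi)-\Big[\theta+\big(\tfrac12-\theta\big)q(r)\Big]\int_0^T\diverg f\,\dd t .
\end{equation}
For $\theta=0$ this is the crossover observed by \citet{brocker}.
The trapezoidal scheme is the only $\theta$-scheme whose coefficient does not depend on $r$.
The main theorem of \citet{dutra} follows from item a with $\epsilon_i=0$ and $\theta\in\{0,\frac12\}$, because $\Pi_i\phi\to\phi$ in $\cH$ for all $\phi\in\cH$.

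The argument also covers systems of the form studied by \citet{thesis} and \citet{joint},
\[
\dd X_t=f(t,X_t,Z_t)\,\dd t+\dd W_t,\qquad\dd Z_t=h(t,X_t,Z_t)\,\dd t,
\]
where $Z_t\in\R^d$ contains the noise-free states and the unknown parameters.
As in those works, the unknowns are the path $X$ and the initial value $Z_0$, and a tube constrains both to within $\epsilon$.

\begin{thm}\label{th:degenerate}
Let $f$, $h$ and their Jacobians in the two state arguments be continuous, with that of $h$ bounded.
Let the density of $(X_0,Z_0)$ and the likelihood be bounded, continuous and jointly positive along some trajectory, and apply the $\theta$-scheme to both equations.
Then items a--d of Thm.~\ref{th:main} hold on $\cC\times\R^d$, with $\nabla f$ the Jacobian in $x$ and with $H_\Gamma(\phi,\zeta_0)$ evaluated along the solution of $\dot\zeta=h(t,\phi,\zeta)$, $\zeta(0)=\zeta_0$.
\end{thm}
\begin{proof}
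For fine partitions, the scheme determines the value $\zeta_{k+1}$ of $Z$ as a $C^1$ function of $(x_k,\zeta_k,x_{k+1})$.
On bounded sets, $\Delta\zeta_k$ and $\partial\zeta_{k+1}/\partial x_{k+1}$ are $O(\delta_k)$.
Hence the computation of Lem.~\ref{th:theta} applies to the conditional density of $x_{k+1}$, with $\zeta_k$ as an additional argument of $b_k$ and $C$.
The additional error is $O(\delta_k|\Delta x_k|+\delta_k^2)$, which \eqref{eq:consistent} allows.

Append $\zeta_0$ to $\gamma_i$ as a standard Gaussian vector, and multiply $B_i$ by a ball of radius $\epsilon_i$.
Then \eqref{eq:smallball2}, $\Gamma_i$ and Lem.~\ref{th:moments} are unchanged, and $\rho_k$ may also depend on $\zeta_0$.
Let $\bar\zeta_k$ be the sequence driven by the barycentre.
By the discrete Gr\"onwall inequality, $\bar\zeta$ is bounded when the centres are, and it converges uniformly to the solution of the differential equation when the centres converge.
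The same inequality shows that, on the tube, $\zeta_k-\bar\zeta_k$ is $O(\epsilon)$ and has increments $O(\epsilon\delta_k)$.

Since $\zeta_k$ depends only on $\zeta_0,x_0,\dots,x_k$, the proof of Lem.~\ref{th:bound} applies with $v_k:=b_k(m_k,\bar\zeta_k)$.
In Lem.~\ref{th:asymptotics}, use the same $v_k$ and subtract from $\rho_k$ the further term $A'_k(\zeta_k-\bar\zeta_k)$, where $A'$ is smooth and within $a$ of $\nabla_\zeta f$ along the limit path.
Its contribution $\sum[A'_k(\zeta_k-\bar\zeta_k)]\cdot\Delta x_k$ is $O(\epsilon)$ by summation by parts, because $x$ is bounded.
Both lemmas therefore hold, and items a--d follow from them as before.
\end{proof}

We now return to \eqref{eq:sde} and let the step vanish before the radius.

\section{Continuous-discrete MAP estimation}
\label{sec:continuous}

For $\epsilon>0$ and $\phi\in\cC$, define
\[
M^\epsilon(\phi):=\ln\frac{\E[\psi(X);\ \norm{X-\phi}_K\le\epsilon]}{(2\pi)^{n/2}\,P(\norm{\Xi+W}_K\le\epsilon)},
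\]
which differs from $\ln P_\epsilon(\phi)$ by a term independent of $\phi$.
The global statements need one of two conditions.

\begin{assum}[confinement]\label{th:lyapunov}
At least one of the following holds.
\begin{enumerate}[a.]
\item The Jacobian $\nabla f$ is bounded and $\nu$ vanishes at infinity.
\item There is a $C^1$ function $S\colon\R^n\to[0,\infty)$, tending to infinity with $|x|$, such that $\nu e^{2S}$ is bounded and
\[
\sup_{t,x}\big[a\,f\cdot\nabla S+\tfrac12a^2|\nabla S|^2-\tfrac12\diverg f\big]<\infty\qquad\text{for }a=1,2 .
\]
\end{enumerate}
\end{assum}

Item b admits superlinear drifts such as $x-x^3$.
It holds with $S=\alpha|x|^2$ and small $\alpha$ if $\nu$ has Gaussian tails and, uniformly in $t$ as $|x|\to\infty$, we have $x\cdot f\le-|x|^2/\kappa$ and $\diverg f=o(|x\cdot f|)$.

\begin{thm}\label{th:modes}
Under Assumption~\ref{th:assum}, $M^\epsilon(\phi)\to H(\phi)$ as $\epsilon\downarrow0$ for every $\phi\in\cC$.
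In particular, tubes centred outside $\cH$ are negligible, and the modes are exactly the maximizers of $H$.

If Assumption~\ref{th:lyapunov} also holds, then modes exist and every mode is strong.
Furthermore, if $\epsilon_i\downarrow0$ and $M^{\epsilon_i}(\phi^i)\ge\sup M^{\epsilon_i}-o(1)$, then the sequence $\phi^i$ is relatively compact in $\cC$ and its cluster points are modes.
\end{thm}
\begin{proof}
Use the exact density as the scheme.
For fixed $\epsilon$ and $\phi$, the discretized tube events decrease to the continuous one along dyadic partitions.
By dominated convergence, the discretized merits of the interpolants of $\phi$ tend to $M^\epsilon(\phi)$.
Given any $\epsilon_i\downarrow0$ and $\phi^i\in\cC$, we can therefore choose partitions such that
\[
\mesh_i\le\epsilon_i^3,\qquad\norm{\Pi_i\phi^i-\phi^i}_K\le1/i,\qquad\big|e^{M_i(\Pi_i\phi^i)}-e^{M^{\epsilon_i}(\phi^i)}\big|\le1/i .
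\]
Items a and b of Thm.~\ref{th:main} then transfer to $M^{\epsilon_i}$, with limit $H$.
Constant sequences give $M^\epsilon(\phi)\to H(\phi)$.
Hence $P_\epsilon(\phi)/P_\epsilon(\varphi)\to e^{H(\phi)-H(\varphi)}$ whenever $H(\varphi)$ is finite, which characterizes the modes.

For the second part, it suffices to show that $\liminf M^{\epsilon_i}(\phi^i)>-\infty$ forces the $\phi^i$ to be bounded.
The argument for items d and e of Thm.~\ref{th:main} then gives the claims about cluster points, together with $\sup M^\epsilon\to\max H$.
Thus $\sup M^\epsilon-M^\epsilon(\hat\phi)\to0$ for every mode $\hat\phi$, which is the strong property.
Under Assumption~\ref{th:lyapunov}a, boundedness follows from Lemmas \ref{th:exact} and \ref{th:confinement} with the partitions above.

Under Assumption~\ref{th:lyapunov}b, first let $\phi$ be smooth and let $O$ be the interior of $\epsilon K$.
The density $\pi(t,y)$ of $X_t-\phi(t)$, killed on leaving $O$, is the weak solution of the Fokker--Planck equation with drift $f-\dot\phi$ and zero boundary values.
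Put $w_a:=\pi e^{aS}$, where $f$ and $S$ are evaluated at $\phi(t)+y$.
Test the equation against $\pi e^{2aS}$ and integrate by parts.
The terms with $\dot\phi$ cancel, and for $a=1,2$ we get
\[
\frac12\frac{\dd}{\dd t}\int_Ow_a^2=-\frac12\int_O|\nabla w_a|^2+\int_O\big(a\,f\cdot\nabla S+\tfrac12a^2|\nabla S|^2-\tfrac12\diverg f\big)w_a^2\le\Big(\kappa-\frac\mu{\epsilon^2}\Big)\int_Ow_a^2 .
\]
Fix $\tau\in\cT$, and use this with $a=2$ on $[0,\tau]$ and with $a=1$ on $[\tau,T]$.
Since $w_2(0,\cdot)$ is bounded, $w_1=e^{-S}w_2$ and $\pi\le w_1$, the Cauchy--Schwarz inequality gives
\[
\int_O\pi(T,y)\,\dd y\le\kappa\,\epsilon^ne^{-\mu T/\epsilon^2}\max_{\phi(\tau)+\epsilon K}e^{-S},
\]
with $\kappa$ independent of $\phi$, $\tau$ and $\epsilon$.
A closed tube around a continuous path lies in slightly wider open tubes around smooth paths, so the same bound holds for its probability.
Dividing by \eqref{eq:smallball}, we find $M^\epsilon(\phi)\le\kappa-\min_{\phi(\tau)+\epsilon K}S$ for all $\phi\in\cC$ and $\tau\in\cT$.
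Since $S$ tends to infinity, this proves boundedness.
\end{proof}

\section{Examples with superlinear drift}
\label{sec:examples}

One might hope that the trapezoidal estimates converge whenever the continuous-discrete problem is well posed.
This is false.
Take $n=1$, $T=1$, $f(x)=-x^5$, a standard normal $\nu$ and $\psi=1$.
Assumption~\ref{th:lyapunov}b holds with $S=x^2/4$, so strong modes exist and the undiscretized Bayesian estimates approach them.

Apply the trapezoidal scheme with $\delta=1/N$ and $\epsilon=0$.
Define $y_0:=(8N^2)^{1/4}$ and
\[
\tfrac\delta2y_{k+1}^5+y_{k+1}=\tfrac\delta2y_k^5-y_k .
\]
Then $x_k:=(-1)^ky_k$ solves the scheme with zero noise.
If $y_k>0$ and $y_k^4\ge4N^2$, then $0<y_{k+1}<y_k$ and
\[
y_k(y_k^4-y_{k+1}^4)\le y_k^5-y_{k+1}^5=2N(y_k+y_{k+1})\le4Ny_k .
\]
By induction, $y_k^4\ge8N^2-4Nk\ge4N^2$ for all $k\le N$.
Each determinant in \eqref{eq:theta} is $1+\frac52\delta y_{k+1}^4\ge10N$, so the merit of this path is at least
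\[
N\ln(10N)-\sqrt2\,N-\tfrac12\ln(2\pi)\to\infty .
\]
By Lem.~\ref{th:bound}, the merits are uniformly bounded above on bounded sets.
\emph{The global trapezoidal estimates therefore diverge, although the problems hypo-converge.}
Stability cannot be dropped from Thm.~\ref{th:main}e.

The limit problem may also have no solution.
The Van der Pol experiment of \citet[Sec.~9]{dutra} has state $(u,v)$, drift $(v,\,-u+2(1-u^2)v)$, $G=\I/10$ and $T=16$, with a Gaussian $\nu$ and Student likelihoods.
In the original coordinates its MAP merit is
\[
H=-50\int_0^{16}|\dot\phi-f|^2\,\dd t+\int_0^{16}(u^2-1)\,\dd t+\ln\nu+\ln\psi .
\]
For $R>0$, let $u(t):=2+Rt$ and let $v$ solve $\dot v=-u+2(1-u^2)v$ with $v(0)=0$.
Since $u\ge2$, the solution stays in $[-\frac13,0]$.
The initial state does not depend on $R$ and $\ln\psi=O(\ln R)$, so
\[
H\ge-800\big(R+\tfrac13\big)^2+\tfrac{4096}3R^2-O(\ln R)\to\infty .
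\]
By Thm.~\ref{th:modes}, this posterior has no mode.
MAP paths computed for it can only be local maxima, and the relevant convergence statement is Thm.~\ref{th:main}c.

\section{Conclusions and future work}
\label{sec:conclusions}

We found the limit of discretized state path estimation when the step and the radius vanish together.
By \eqref{eq:limit}, the correction to the energy is a weighted mean of two matrices: the Jacobian of the drift and the covariance correction of the scheme.
The weight is the fraction of the quadratic variation that survives inside the tube.
Tubes much wider than a typical increment give MAP estimation for every consistent scheme, and schemes with the correct second order covariance give it for all vanishing radii.

We also proved that the estimates themselves converge.
Strict local maxima are approximated for every $C^1$ drift, and global maxima are approximated for stable schemes.
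The unrestricted global statement is false for the trapezoidal scheme.

Several questions are not settled here.
We give no rates for the convergence of the estimates.
Under Assumption~\ref{th:lyapunov}b, global convergence was proved only for the undiscretized problem, and it would be useful to find a practical scheme which shares it.
Finally, the noise was additive.
With a state-dependent diffusion matrix the tubes must be measured in a Riemannian metric, and the convexity behind Lem.~\ref{th:shift} is no longer available.

\end{document}
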